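\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\WG}{\mathscr{W}_G}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sma}{\wedge}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title[Equivariant linearity and values on orbits]{Equivariant linearity of a continuous functor\\ is detected by its values on orbits}
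\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91, 55P42, 55P47}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $Z$ a continuous functor from finite $G$--CW--complexes to $G$--spaces. Blumberg proved that $Z$ represents a genuine equivariant homology theory if and only if it is excisive and a family of Atiyah duality maps, one for each embedded orbit and each finite complex, consists of equivalences. We remove the duality maps from this theorem. An excisive $Z$ represents a genuine theory if and only if each $G$--space $Z(\Sigma^nG/H_+)$ is weakly equivalent to some $G$--space coinduced from $H$. No particular map is specified and no naturality is required. For connective $Z$ the case $n=0$ suffices.

We prove a version for every universe, with no dualizability hypothesis, and determine which functors are represented by spectra indexed on an incomplete universe. The same argument characterizes the stable categories on which representation spheres act invertibly, weakening the hypothesis in theorems of Campion and Cnossen. We also show that no orbit can be omitted from the criterion, and that the values of $Z$ can be replaced by their homotopy groups precisely when $G$ is finite.
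\end{abstract}

\maketitle

\section{Introduction}

Segal's infinite loop space machine \cite{segal} rests on the fact that an excisive continuous functor turns suspensions into deloopings. When a compact Lie group $G$ acts, excision only yields deloopings by trivial representations. For finite $G$, Segal and Shimakawa \cite{shimakawa} obtained the remaining deloopings from the condition that wedges indexed on $G$--sets are sent to indexed products. Blumberg \cite{blumberg} found a corresponding condition for all compact Lie groups. We begin by recalling it.

Let $\WG$ be the category of finite based $G$--CW--complexes and all based maps, with $G$ acting on the mapping spaces $\Map_0(A,A')$ by conjugation. A \emph{$\WG$--space} is a functor $Z$ from $\WG$ to based $G$--spaces which is given on mapping spaces by continuous based $G$--maps. It is \emph{excisive} if it sends $G$--homotopy pushouts to $G$--homotopy pullbacks. Let $U$ be a $G$--universe. We call $Z$ \emph{$U$--linear} if the adjoint structure map
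\[
Z(A)\longrightarrow \Omega^VZ(S^V\sma A)
\]
is a weak $G$--equivalence for all $A\in\WG$ and all finite-dimensional subrepresentations $V\subset U$. Equivalently, $Z_U[A]=\{Z(S^V\sma A)\}_{V\subset U}$ is an $\Omega$--$G$--prespectrum for every $A$. Every $U$--linear functor is excisive \cite[3.1]{blumberg}.

For complete $U$, Blumberg's theorem \cite[1.2]{blumberg} states that an excisive $Z$ is $U$--linear if and only if the Atiyah duality map
\begin{equation}\label{e:A}
Z(T\nu\sma X)\longrightarrow \Map_0(G/H_+,Z(S^V\sma X))
\end{equation}
is an equivalence for every $X\in\WG$ and every embedding $G/H\subset V$, with normal bundle $\nu$. He also gives a version in terms of the Wirthm\"uller maps
\begin{equation}\label{e:B}
Z(G_+\sma_HX)\longrightarrow\Map_H(G_+,Z(S^L\sma X)),
\end{equation}
where $X$ is a finite $H$--complex and $L$ is the tangent representation of $G/H$. For incomplete universes his result is restricted to stably dualizable $A$ \cite[\S3.4]{blumberg}.

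This theorem has since been recast in several ways. For finite groups, Dotto and Moi \cite{dotto-moi} showed that it is equivalent to excision for equivariant cubes. Nardin \cite{nardin} and Hilman and Linskens \cite{hilman-linskens} developed the relation between semiadditivity, stability and spheres in parametrized category theory. For compact Lie groups, Campion \cite{campion} and Cnossen \cite{cnossen} proved that, in a stable setting, representation spheres become invertible once orbits become dualizable or twisted ambidextrous. These results assume that specified comparison maps are equivalences, or that duality data exist.

Our main theorem shows that neither assumption is needed. Whether an excisive functor is linear depends only on the weak $G$--homotopy types of the individual spaces
\[
Z_{H,n}=Z(\Sigma^nG/H_+).
\]

A based $G$--space is \emph{coinduced from $H$} if it has the form $\Map_H(G_+,Y)$ for some based $H$--space $Y$. Let $\cF_H$ be the family of subgroups subconjugate to $H$. A based $G$--space $Y$ is \emph{$H$--complete} if $Y\to\Map_0(E\cF_{H+},Y)$ is a weak $G$--equivalence. Write $\oH$ for the pointwise stabilizer of $U^H$. This is the smallest isotropy group of $U$ containing $H$, so $\oH=H$ when $U$ is complete. Choose a finite-dimensional subrepresentation $V_H\subset U$ containing a vector with isotropy group $\oH$, and let
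\[
s_{H,n}\colon Z_{H,n}\longrightarrow\Omega^{V_H}Z(S^{V_H}\sma\Sigma^nG/H_+)
\]
be the adjoint structure map.

\begin{thm}\label{t:main}
Let $G$ be a compact Lie group, $U$ any $G$--universe, and $Z$ an excisive $\WG$--space. The following are equivalent, where $H$ runs over the closed subgroups of $G$ and $n\geq0$.
\begin{enumerate}
\item[(a)] $Z$ is $U$--linear.
\item[(b)] Each $Z_{H,n}$ is a retract, in the homotopy category of based $G$--spaces, of a $G$--space coinduced from $\oH$.
\item[(c)] Each $Z_{H,n}$ is $\oH$--complete.
\item[(d)] Each $s_{H,n}$ has a left inverse in the homotopy category of based $G$--spaces.
\item[(e)] Each $s_{H,n}$ is surjective on the homotopy groups of all fixed-point spaces.
\end{enumerate}
If $U$ is complete, these are also equivalent to:
\begin{enumerate}
\item[(f)] Each $Z_{H,n}$ is weakly $G$--equivalent to a $G$--space coinduced from $H$.
\end{enumerate}
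\end{thm}

Condition (f) is what remains of \eqref{e:B} after restricting to $X=S^n$, forgetting the map, and forgetting which $H$--space is being coinduced. The equivalences for different $H$ and $n$ need not be related. The sufficiency of \eqref{e:A} is also a special case of our results (Remark~\ref{r:A}), and our proof does not use Blumberg's theorem.

Call an excisive $Z$ \emph{connective} if all fixed-point spaces of $Z_{H,n}$ are connected for all $H$ and all $n\geq1$. In this case there is just one space to inspect for each orbit.

\begin{thm}\label{t:conn}
If $Z$ is connective, then in each of \textup{(b)}, \textup{(c)}, \textup{(d)} and \textup{(f)} it suffices to take $n=0$.
\end{thm}

In an incomplete universe a linear functor need not be determined by its prespectrum $E=Z_U[S^0]$. We say that $Z$ is \emph{represented on $U$} if the natural maps
\[
Z(A)\longrightarrow\Omega^\infty Z_U[A]\longleftarrow\Omega^\infty(E\sma A)
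\]
are weak $G$--equivalences for all $A\in\WG$, where $\Omega^\infty$ is the derived zeroth space. Call a proper inclusion of subgroups $H<K$ \emph{separated} if $U^H\neq U^K$. We will see that linearity amounts to one vanishing condition for each separated pair. The remaining pairs govern representability. Let $\cN_K$ be the family of conjugates of those $H<K$ which are separated, and set
\[
\Phi^K_*Z(A)=\colim_T\ \pi_*\{Z(\Sigma^nT\sma A)^K\}_{n\geq0},
\]
where $T$ runs over the finite subcomplexes of $\tE\cN_K$ containing $S^0$.

\begin{thm}\label{t:rep}
A $\WG$--space $Z$ is represented on $U$ if and only if it is $U$--linear and $\Phi^K_*Z(G/H_+)=0$ for every pair $H<K$ which is not separated.
\end{thm}

In a complete universe every pair is separated. Linear functors are then represented, as Blumberg showed using duality \cite[3.8]{blumberg}, following Lydakis \cite{lydakis}.

It is natural to ask whether Theorem~\ref{t:main} holds with fewer orbits, with fewer suspensions, or with the coefficient systems $\upi_q$ in place of weak homotopy types. The next theorem answers these questions. Note that (b) and (c) are vacuous when $\oH=G$.

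\begin{thm}\label{t:sharp}\leavevmode
\begin{enumerate}
\item Suppose $\oH\neq G$. There is a connective excisive functor which is not $U$--linear but satisfies \textup{(b)}, \textup{(c)} and \textup{(d)} at every subgroup not conjugate to $H$. For each $m$ there is an excisive functor which is not $U$--linear but satisfies these conditions at every subgroup for all $n\leq m$.
\item If $G$ is finite, an excisive $Z$ is $U$--linear if and only if every $\upi_qZ_{H,n}$ is a direct summand of a coefficient system coinduced from $\oH$.
\item If $\dim G>0$ and $U$ is complete, there are excisive functors $Z_1$ and $Z_2$ with $\upi_qZ_1(A)\cong\upi_qZ_2(A)$ for all $q$ and $A$, such that $Z_1$ is $U$--linear and $Z_2$ is not.
\end{enumerate}
\end{thm}

The proof of the criterion takes place in homotopy categories, so it applies beyond continuous functors.

\begin{cor}\label{c:cat}
Let $\cC$ be a presentable stable $\infty$--category with an action $\otimes$ of based $G$--spaces which preserves colimits in each variable. Then $S^V\otimes-$ is an equivalence for all $V\subset U$ if and only if
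\[
\Map_{\cC}(\tE\cF_{\oH}\otimes X,\ G/H_+\otimes Y)\simeq *
\]
for all $H$ and all $X,Y\in\cC$.
\end{cor}

Dualizability of the orbits formally implies this vanishing. Thus the corollary contains the passage from duals to invertible spheres in \cite{campion,cnossen}.

For genuine $G$--spectra the necessity of our conditions is classical: induced spectra are coinduced \cite[II.6]{lms}, hence complete. Mathew, Naumann and Noel \cite{mnn} study this phenomenon systematically. Our contribution is the converse, which we prove by isotropy separation. Mapping out of $G/K_+\sma\tE\cP_K$, where $\cP_K$ is the family generated by the proper subgroups of $K$, isolates the part of $Z(A)^K$ that is invisible to smaller subgroups. On that part $\Omega^V$ becomes $\Omega^{V^K}$, and the structure map becomes the map induced by $S^{V^K}\to S^V$. Completeness implies that this part ignores the cells of $S^V$ outside $S^{V^K}$. The difficulty for compact Lie groups is that those cells are only $K$--spaces, on which we have no control of $Z$ (see Appendix~\ref{a:H}). Lemma~\ref{l:local} lets us work with $G$--complexes throughout.

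Section~\ref{s:defs} fixes conventions and sets up the homotopical structure carried by an excisive functor. Section~\ref{s:proofs} proves Theorems~\ref{t:main}--\ref{t:rep} and Corollary~\ref{c:cat}. Appendices~\ref{a:orbits} and~\ref{a:groups} prove Theorem~\ref{t:sharp}. Appendix~\ref{a:H} examines condition \eqref{e:B} for the circle group.

\section{Conventions and bivariant theories}\label{s:defs}

\subsection{Complexes and families}\label{s:conv}

Spaces are compactly generated and weak Hausdorff, and subgroups are closed. Subgroups of $G$ satisfy the descending chain condition, so we may argue by induction over them. A \emph{complex} is a nondegenerately based $G$--space of $G$--CW homotopy type.

So that $\WG$ is closed under smash products and mapping cones, we take its objects, the \emph{finite complexes}, to be the compact based $G$--ENRs with the homotopy type of a finite $G$--CW--complex. Each of these is an equivariant retract of a finite $G$--CW--complex. Continuous functors extend uniquely to retracts, so this does not change the notion of a $\WG$--space.

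By Illman's theorem \cite{illman}, a compact smooth $G$--manifold is a finite $G$--CW--complex with its boundary as a subcomplex. Hence (finite) complexes restrict to (finite) complexes for subgroups. In particular $G/H_+\sma A\cong G_+\sma_HA$ is built, up to homotopy, from cells of type $G/J$ with $J\leq H$.

For a family $\cF$, the space $\tE\cF$ is the cofiber of $E\cF_+\to S^0$. Its $J$--fixed points are contractible for $J\in\cF$ and equal to $S^0$ otherwise. Let $\cP_K$ consist of the conjugates of the proper subgroups of $K$. We have a cofiber sequence
\begin{equation}\label{e:sep}
B'_K=G/K_+\sma E\cP_{K+}\longrightarrow G/K_+\longrightarrow G/K_+\sma\tE\cP_K=B_K .
\end{equation}
The complex $B'_K$ is built from cells of type $G/J$ with $J<K$. The space $B_K^J$ is contractible unless $J$ is conjugate to $K$.

Since $E\cF_H$ is $H$--contractible, a space coinduced from $H$ is $H$--complete. The functor $\Map_0(E\cF_{H+},-)$ preserves weak $G$--equivalences, so $H$--completeness passes to retracts in the homotopy category.

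\subsection{Isotropy groups of a universe}

From now on $U$ is a fixed universe, and $V\subset U$ denotes a finite-dimensional subrepresentation. As usual, $U$ contains the trivial representation and infinitely many copies of each such $V$.

\begin{lemma}\label{l:iso}
The group $\oH$ is the isotropy group of a vector of $U$. The set $\cN_K$ is a family, and a subgroup $J\leq K$ lies in it if and only if $U^J\neq U^K$. If $H<K$ is separated, then $K$ is not subconjugate to $\oH$, and so $B_K$ is $\oH$--contractible.
\end{lemma}

\begin{proof}
By the descending chain condition, $\oH$ is the common stabilizer of finitely many vectors. Place copies of them in mutually orthogonal subrepresentations and take their sum.

If $H<K$ is separated and $J\leq H$, then $J<K$ is separated, so $\cN_K$ is a family. For $J\leq K$, we have $U^J\neq U^K$ exactly when $\dim V^J>\dim V^K$ for some $V\subset U$. This inequality depends only on the conjugacy class of $J$ in $G$, which gives the second claim. Finally, if $K$ is subconjugate to $\oH$, then $\dim V^K\geq\dim V^{\oH}=\dim V^H$ for all $V\subset U$.
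\end{proof}

\subsection{The bivariant theory of an excisive functor}

\begin{defn}\label{d:biv}
A \emph{bivariant theory} assigns an abelian group $h(B,A)$ to each complex $B$ and each finite complex $A$. It is contravariant in $B$ and covariant in $A$ for $G$--homotopy classes of $G$--maps, and we write both actions as composition. For each finite complex $C$ there is a homomorphism
\[
\sigma_C\colon h(B,A)\to h(C\sma B,C\sma A),\qquad x\mapsto C\sma x,
\]
natural in $A$ and $B$. We require the following.
\begin{enumerate}
\item $h$ is half exact on cofiber sequences in each variable, and takes wedges in $B$ to products.
\item $S^0\sma x=x$ and $C\sma(C'\sma x)=(C\sma C')\sma x$. For every $G$--map $u\colon C\to C'$,
\begin{equation}\label{e:dinat}
(u\sma A)\circ(C\sma x)=(C'\sma x)\circ(u\sma B).
\end{equation}
\item $\sigma_{S^1}$ is bijective.
\end{enumerate}
\end{defn}

For $q\geq0$ put $h_q(B,A)=h(S^q\sma B,A)$ and $h_{-q}(B,A)=h(B,S^q\sma A)$. Then $h_*$ is a homology theory in $A$ and an additive cohomology theory in $B$. Applying \eqref{e:dinat} to a transposition shows that $\sigma_C$ commutes with $\sigma_{S^1}$. It is therefore a map of cohomology theories in $B$.

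Call $B$ \emph{stable} if
\[
\sigma_{S^V}\colon h_*(B,A)\to h_*(S^V\sma B,S^V\sma A)
\]
is bijective for all finite $A$ and all $V\subset U$. If two terms of a cofiber sequence are stable, so is the third. A complex built from cells of types $G/J$ with $G/J_+$ stable is stable.

An excisive $\WG$--space $Z$ gives a bivariant theory
\[
h^Z(B,A)=[B,Z(A)]^G.
\]
Here $\sigma_C$ is induced by the structure map $C\sma Z(A)\to Z(C\sma A)$. That map is unital, associative and natural in $C$, which gives (2). Excision gives (1) and (3). The abelian group structure is transported along $\sigma_{S^2}$, and $\sigma_C$ is additive because it commutes with $\sigma_{S^2}$ and is natural in $B$.

The map $Z(A)\to\Omega^VZ(S^V\sma A)$ induces $\sigma_{S^V}$, and up to weak equivalence it is a loop map. Hence $Z$ is $U$--linear if and only if every $G/K_+$, or equivalently every complex, is stable for $h^Z$.

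\subsection{Maps which are equivariant for a subgroup}

Fix a bivariant theory $h$ and a subgroup $K$. Put $O=G/K_+$, with diagonal $\Delta\colon O\to O\sma O$. Let $B=O\sma Y$ for a complex $Y$, and let $\delta=\Delta\sma Y\colon B\to O\sma B$. A based $K$--map $f\colon A\to A'$ between finite $G$--complexes determines a $G$--map
\[
\hat f\colon O\sma A\to A',\qquad \hat f(gK,a)=gf(g^{-1}a).
\]
Define $f_*\colon h(B,A)\to h(B,A')$ by $f_*x=\hat f\circ(O\sma x)\circ\delta$. Suspending $Y$ or $f$ defines $f_*$ on $h_*$.

\begin{lemma}\label{l:K}
This makes $h_*(B,-)$ a functor of $K$--homotopy classes of $K$--maps, extending its functoriality for $G$--maps. If $a\colon C\to C'$ is a $K$--map of finite $G$--complexes, then
\[
(a\sma A)_*(C\sma x)=(C'\sma x)\circ a_B,
\]
where $a_B\colon C\sma B\to C'\sma B$ is the $G$--map corresponding to $G_+\sma_K(a\sma Y)$.
\end{lemma}

\begin{proof}
A $K$--homotopy of $f$ gives a $G$--homotopy of $\hat f$. Using $(O\sma\delta)\delta=(\Delta\sma B)\delta$ and \eqref{e:dinat} for $\Delta$, we find
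\begin{align*}
f'_*f_*x&=\hat f'\circ(O\sma\hat f)\circ(O\sma O\sma x)\circ(\Delta\sma B)\circ\delta\\
&=\hat f'\circ(O\sma\hat f)\circ(\Delta\sma A)\circ(O\sma x)\circ\delta=(f'f)_*x.
\end{align*}
If $f$ is a $G$--map, then $\hat f=f\circ(\varepsilon\sma A)$, where $\varepsilon\colon O\to S^0$ is the projection. Then \eqref{e:dinat} for $\varepsilon$ gives $f_*x=f\circ x$. For the last claim, write $\delta$ also for the diagonal of $C\sma B\cong O\sma C\sma Y$. By \eqref{e:dinat} for $\hat a$,
\[
(\hat a\sma A)\circ(O\sma C\sma x)\circ\delta=(C'\sma x)\circ(\hat a\sma B)\circ\delta,
\]
and $(\hat a\sma B)\circ\delta=a_B$.
\end{proof}

The cofiber of a $K$--map is not a $G$--complex, so we cannot apply $h$ to it. The next lemma replaces the missing long exact sequence.

\begin{lemma}\label{l:local}
Let $\phi$ be a homology theory on finite $G$--complexes whose functoriality extends to $K$--homotopy classes of $K$--maps. Let $\cF$ be a family of subgroups of $G$ with $\phi(G/H_+)=0$ for all $H\in\cF$.
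\begin{enumerate}
\item For every finite subcomplex $T\subset\tE\cF$ containing $S^0$, the inclusion $A\to T\sma A$ induces an isomorphism on $\phi$.
\item If $f\colon A\to A'$ is a $K$--map such that $f^J$ is a weak equivalence for every $J\leq K$ outside $\cF$, then $\phi(f)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $(T/S^0)\sma A$ is built from finitely many cells with isotropy in $\cF$. This proves (1).

For (2), the map $\tE\cF\sma f$ is an equivalence on $J$--fixed points for every $J\leq K$, so it is a $K$--homotopy equivalence. Restrict a homotopy inverse to $A'$. We obtain a $K$--map $b\colon A'\to\tE\cF\sma A$ such that $bf$ and $(\tE\cF\sma f)b$ are $K$--homotopic to the inclusions. Since $A$ and $A'$ are compact, $b$ and the two homotopies involve only a finite $G$--subcomplex $T\supset S^0$ of $\tE\cF$. Consider
\[
\phi(A)\xrightarrow{\ f\ }\phi(A')\xrightarrow{\ b\ }\phi(T\sma A)\xrightarrow{T\sma f}\phi(T\sma A').
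\]
Both composites of consecutive maps are bijective by (1). Hence $\phi(b)$ is bijective, and so is $\phi(f)$.
\end{proof}

\section{Linearity and completeness}\label{s:proofs}

\subsection{Factoring the structure map}

Fix $H$, put $V=V_H$, and let $v\in V$ have isotropy group $\oH$. Choose $\epsilon>0$ so small that the closed $\epsilon$--neighborhood $N$ of the orbit $Gv$ is tubular. Set
\[
\Theta_H=N/\partial N\cong G_+\sma_{\oH}S^W,
\]
where $W$ is the normal representation at $v$. The following construction comes from the classical proof of the Wirthm\"uller isomorphism \cite[II.5]{lms}.

\begin{lemma}\label{l:factor}
For any bivariant theory, the map $\sigma_{S^V}$ on $h_*(B,G/H_+)$ factors, naturally in $B$, through $h_*(\Theta_H\sma B,S^V\sma G/H_+)$. In particular it is zero if $B$ is $\oH$--contractible. For any $\WG$--space, $s_{H,n}$ factors up to $G$--homotopy through a $G$--space coinduced from $\oH$.
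\end{lemma}

\begin{proof}
Let $c\colon S^V\to\Theta_H$ be the collapse map. Let $\psi\colon S^V\to S^V$ be a radial map which collapses the complement of the open $\epsilon$--ball and is $G$--homotopic to the identity. Define
\[
r\colon\Theta_H\sma G/H_+\to S^V\sma G/H_+,\qquad r(y,gH)=(\psi(y-gv),gH).
\]
The maps $(y,gH)\mapsto(\psi(y-tgv),gH)$ for $0\leq t\leq1$ show that $r\circ(c\sma G/H_+)$ is $G$--homotopic to the identity.

Let $A=\Sigma^nG/H_+$, and write $r$ also for its suspension. For $x\in h(B,A)$, equation \eqref{e:dinat} gives
\[
S^V\sma x=r\circ(c\sma A)\circ(S^V\sma x)=r\circ(\Theta_H\sma x)\circ(c\sma B).
\]
This is the first factorization. If $B$ is $\oH$--contractible, then $\Theta_H\sma B$ is $G$--contractible.

In the same way, $s_{H,n}$ is $G$--homotopic to the composite
\[
Z(A)\to\Map_0(\Theta_H,Z(\Theta_H\sma A))\xrightarrow{r_*}\Map_0(\Theta_H,Z(S^V\sma A))\xrightarrow{c^*}\Omega^VZ(S^V\sma A).
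\]
The third space is $\Map_{\oH}(G_+,\Omega^WZ(S^V\sma A))$.
\end{proof}

\subsection{The criterion}

The central step concerns one subgroup $K$ at a time.

\begin{prop}\label{p:key}
Let $h$ be a bivariant theory and fix $K$. If $h_*(B_K,G/H_+)=0$ for every separated pair $H<K$, then $B_K$ is stable.
\end{prop}

\begin{proof}
Let $V\subset U$ and $d=\dim V^K$. Give $S^d$ the trivial $G$--action, and let $a\colon S^d\to S^V$ be the $K$--map given by the inclusion of $V^K$. By Lemma~\ref{l:K}, for every finite $A$ we have
\[
(a\sma A)_*\circ\sigma_{S^d}=(a_{B_K})^*\circ\sigma_{S^V}\colon\ h_*(B_K,A)\longrightarrow h_*(S^d\sma B_K,S^V\sma A).
\]
We show that the three maps other than $\sigma_{S^V}$ are bijective.

For $\sigma_{S^d}$ this is axiom (3). Next, $a\sma\tE\cP_K$ is a $K$--homotopy equivalence, as one sees on fixed points. Therefore
\begin{equation}\label{e:untwist}
a_{B_K}\colon S^d\sma B_K\longrightarrow S^V\sma B_K
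\end{equation}
is a $G$--homotopy equivalence. Finally, the theory $\phi=h_*(S^d\sma B_K,-)$ vanishes on $G/H_+$ for $H\in\cN_K$ by hypothesis. If $J\leq K$ is not in $\cN_K$, then $V^J=V^K$, so $(a\sma A)^J$ is a homeomorphism. By Lemma~\ref{l:local}, $(a\sma A)_*$ is bijective.
\end{proof}

We will also use the following observation.

\begin{lemma}\label{l:twist}
Suppose $h_*(B,G/J_+)=0$ for all $J<H$, and let $W$ be an $H$--representation. Then $h_*(B,G/H_+)=0$ if and only if $h_*(B,G_+\sma_HS^W)=0$.
\end{lemma}

\begin{proof}
The cofiber of $G/H_+\sma S^{W^H}\to G_+\sma_HS^W$ is built from finitely many cells of type $G/J$ with $J<H$.
\end{proof}

\begin{thm}\label{t:biv}
For a bivariant theory $h$, the following are equivalent.
\begin{enumerate}
\item Every complex is stable.
\item $h_*(\tE\cF_{\oH}\sma B,G/H_+)=0$ for all $H$ and all $B$.
\item $h_*(B_K,G/H_+)=0$ for every separated pair $H<K$.
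\item For every separated pair $H<K$, the map
\[
\sigma_{S^{V_H}}\colon h_*(G/K_+,G/H_+)\to h_*(S^{V_H}\sma G/K_+,S^{V_H}\sma G/H_+)
\]
is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). On the group in (2), the map $\sigma_{S^{V_H}}$ is injective, and it is zero by Lemma~\ref{l:factor}. This proves (2), and (4) is immediate. If $H<K$ is separated, then $B_K\simeq\tE\cF_{\oH}\sma B_K$ by Lemma~\ref{l:iso}. So (2) implies (3).

Now assume (3) or (4). We prove by induction on $K$ that $G/K_+$ is stable. By the inductive hypothesis $B'_K$ is stable. By \eqref{e:sep} and Proposition~\ref{p:key}, it suffices to show that $h_*(B_K,G/H_+)=0$ for all separated $H<K$. Under (3) there is nothing more to prove.

Under (4), let $H<K$ be separated and put $V=V_H$. Compare the long exact sequences of \eqref{e:sep} by means of $\sigma_{S^V}$, with second variable $G/H_+$. The comparison is bijective at $B'_K$ and surjective at $G/K_+$. By the four lemma it is surjective at $B_K$. It is also zero at $B_K$, by Lemmas~\ref{l:iso} and~\ref{l:factor}. Thus $h_*(S^V\sma B_K,S^V\sma G/H_+)=0$. The equivalence \eqref{e:untwist} turns this into
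\[
h_*(B_K,G_+\sma_HS^V)=0 .
\]
Every subgroup of $H$ is again separated from $K$. So Lemma~\ref{l:twist} and induction on $H$ give $h_*(B_K,G/H_+)=0$.
\end{proof}

\begin{proof}[Proof of the equivalence of \textup{(a)--(e)} in Theorem~\ref{t:main}]
Clearly (a) implies (d) and (e). Condition (d) implies (b) by Lemma~\ref{l:factor}, and (b) implies (c) by Section~\ref{s:conv}.

Assume (c), and let $H<K$ be separated. By Lemma~\ref{l:iso}, $E\cF_{\oH+}\sma B_K$ is $G$--contractible. Hence $[\Sigma^qB_K,Z_{H,n}]^G=0$ for all $q,n\geq0$. So $h^Z$ satisfies condition (3) of Theorem~\ref{t:biv}, and (a) follows. Finally, (e) gives condition (4) of that theorem for $h^Z$, so it also implies (a).
\end{proof}

Condition (f) obviously implies (b). We prove that (a) implies (f) in Section~\ref{s:rep}.

\begin{remark}\label{r:A}
Let $U$ be complete and $Z$ excisive. Suppose \eqref{e:A} is an equivalence for the spheres $X=S^n$ and for one embedding of each orbit. Then $Z(\Sigma^nT\nu)$ is $H$--complete, so $h^Z_*(B_K,T\nu)=0$ whenever $H<K$. Since $T\nu$ has the form $G_+\sma_HS^W$, Lemma~\ref{l:twist} and induction on $H$ give condition (3) of Theorem~\ref{t:biv}. This recovers the sufficiency of Blumberg's condition.
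\end{remark}

\subsection{Refinement for connective functors}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
For $n=0$, each of (b), (d) and (f) implies (c), as above. So assume that every $Z(G/H_+)$ is $\oH$--complete, and let $h=h^Z$.

Connectivity says that $h_q(G/J_+,A)=0$ for $q<0$ when $A$ is an orbit. The same then holds for every finite $A$. We claim that, for every $V\subset U$,
\begin{equation}\label{e:conn}
h_q(G/J_+,S^V\sma A)=0\qquad\text{for }q<\dim V^J.
\end{equation}
Indeed, $S^V\sma A$ is a $J$--equivariant retract of the finite $G$--complex
\[
G/J_+\sma S^V\sma A\cong\Sigma^{\dim V^J}\,G_+\sma_J(S^{V-V^J}\sma A),
\]
and $h_q(G/J_+,-)$ is functorial for $J$--maps by Lemma~\ref{l:K}.

We now show by induction on $K$ that $G/K_+$ is stable. As before, $B'_K$ is stable. By \eqref{e:sep} and Proposition~\ref{p:key}, it suffices to show that
\begin{equation}\label{e:res}
h_q(G/K_+,G/H_+)\longrightarrow h_q(B'_K,G/H_+)
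\end{equation}
is bijective for all $q$ and all separated $H<K$. By Lemma~\ref{l:iso}, the map $B'_K\to G/K_+$ is an $\oH$--equivalence. It therefore becomes a $G$--equivalence after smashing with $E\cF_{\oH+}$ or with $\Theta_H$. Since $Z(G/H_+)$ is $\oH$--complete, \eqref{e:res} is bijective for $q\geq0$.

For $q<0$ the source of \eqref{e:res} vanishes, and we must show that the target does too. Put $V=V_H$. Since $B'_K$ is stable, Lemma~\ref{l:factor} shows that the target injects into
\[
h_q(\Theta_H\sma B'_K,S^V\sma G/H_+)\cong h_q(G_+\sma_K\Theta_H,S^V\sma G/H_+).
\]
Triangulate the compact $K$--manifold $N\subset V$. A cell $K/J\times D^m$ gives an embedding of an open $m$--disk in $V^J$, so $m\leq\dim V^J$. Thus $G_+\sma_K\Theta_H$ is built from finitely many cells $G/J\times D^m$ with $m\leq\dim V^J$. Such a cell contributes $h_{q+m}(G/J_+,S^V\sma G/H_+)$, which is zero by \eqref{e:conn}.
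\end{proof}

\subsection{Representability in an arbitrary universe}\label{s:rep}

For a prespectrum $D$ indexed on $U$, let $\Omega^\infty D$ be the telescope of the spaces $\Omega^VD(V)$ along a fixed exhaustive sequence of subrepresentations starting at $0$. We use the standard fact that $D\to\Omega^V(D\sma S^V)$ is a $\pi_*$--isomorphism for every orthogonal $G$--spectrum $D$ indexed on $U$ and every $V\subset U$ \cite[III.3]{mandell-may}.

\begin{proof}[Proof of Theorem~\ref{t:rep}]
Put $Z'(A)=\Omega^\infty(E\sma A)$ and $Z''(A)=\Omega^\infty Z_U[A]$. Then $Z\to Z''\leftarrow Z'$ are maps of $\WG$--spaces. The functor $Z'$ is $U$--linear by the fact just recalled.

For any excisive $Z$ we have $\Phi_*^KZ(A)=\colim_Th_*^Z(G/K_+,T\sma A)$. This is a homology theory in $A$, and it is functorial for $K$--maps by Lemma~\ref{l:K}. It vanishes on $G/H_+$ for $H\in\cN_K$, because $\tE\cN_K\sma G/H_+$ is then contractible.

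We first show that $\Phi^K_*Z'(G/H_+)=0$ for all $H<K$. These groups are colimits of sets $[S^q\sma S^V,X]^K$ with
\[
X=E(V)\sma\tE\cN_K\sma\Sigma^nG/H_+.
\]
Each isotropy group $J$ of the $K$--space $S^q\sma S^V$ is either $K$ or a member of $\cN_K$. In both cases $X^J$ is contractible, so these sets are trivial. This proves that the conditions of the theorem are necessary.

Conversely, assume the conditions. Then $Z\to Z''$ is an objectwise equivalence. The homotopy fiber $F$ of $Z'\to Z''$ is $U$--linear, and it suffices to show that $h=h^F$ is zero. By the long exact sequence of the fibration,
\begin{equation}\label{e:phi}
\Phi^K_*F(G/H_+)=0\qquad\text{for all }H<K.
\end{equation}

\emph{Step 1: $h_*(G/K_+,S^V)=0$ for all $K$ and all $V\subset U$.}
The composite $E\to\Omega^n(E\sma S^n)\to\Omega^nZ_U[S^n]$ is a level equivalence, and its first map is a $\pi_*$--isomorphism. Hence $E\sma S^n\to Z_U[S^n]$ is a $\pi_*$--isomorphism for all $n$. So $h_*(B,S^0)=0$ for all $B$. By linearity $h_*(S^V\sma B_K,S^V)=0$, and by \eqref{e:untwist} this means $h_*(B_K,S^V)=0$. The claim follows from \eqref{e:sep} by induction on $K$.

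\emph{Step 2: $\Phi^K_*F=0$.}
By Lemma~\ref{l:iso}, $\tE\cN_K$ is $K$--homotopy equivalent to the union of the spheres $S^{V-V^K}$ for $V\subset U$. By compactness, each finite $T\subset\tE\cN_K$ lies in a finite $T'$ such that $T\to T'$ factors through some $S^{V-V^K}$ up to $K$--homotopy. With $d=\dim V^K$, the map $\Sigma^dT\to\Sigma^dT'$ then factors through the $G$--complex $S^V$. Step 1 and Lemma~\ref{l:K} give $\Phi^K_*F(S^0)=0$. So $\Phi_*^KF$ vanishes on finite complexes with trivial action.

For general $A$, give $A^K$ the trivial $G$--action. By \eqref{e:phi} and Lemma~\ref{l:local} with $\cF=\cP_K$, the $K$--map $A^K\to A$ induces an isomorphism on $\Phi^K_*F$. This completes the step.

\emph{Step 3: $h_*(G/K_+,-)=0$.}
We use induction on $K$. By the inductive hypothesis and \eqref{e:sep}, we have $h_*(G/K_+,-)\cong h_*(B_K,-)$. Since $F$ is linear, Theorem~\ref{t:biv} shows that this theory vanishes on $G/H_+$ for $H\in\cN_K$. By Lemma~\ref{l:local}(1) it coincides with $\Phi^K_*F$, which is zero.
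\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(f)} in Theorem~\ref{t:main}]
If $U$ is complete, every pair is separated. So Theorem~\ref{t:rep} gives $Z_{H,n}\simeq\Omega^\infty(\Sigma^nE\sma G/H_+)$. The Wirthm\"uller isomorphism \cite[II.6]{lms} states that $D\sma G/H_+\simeq F_H(G_+,S^L\sma D)$ for every genuine $G$--spectrum $D$. The zeroth space of the right side is coinduced from $H$.
\end{proof}

\subsection{Stable categories with an action of $G$--spaces}

\begin{proof}[Proof of Corollary~\ref{c:cat}]
For $X,Y\in\cC$, the groups $h(B,A)=\pi_0\Map_{\cC}(B\otimes X,A\otimes Y)$ form a bivariant theory. As $X$ and $Y$ vary, condition (2) of Theorem~\ref{t:biv} is the stated vanishing. Condition (1) says that each functor $S^V\otimes-$ is fully faithful.

It remains to see that full faithfulness implies essential surjectivity. The essential image is then closed under colimits and desuspension. It contains every $B_K\otimes X$ by \eqref{e:untwist}. By \eqref{e:sep} and induction on $K$ it contains every $G/K_+\otimes X$. Taking $K=G$ finishes the proof.
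\end{proof}

\begin{remark}
Suppose $\cC$ is presentably symmetric monoidal, the action comes from a symmetric monoidal functor, and the image of $G/H_+$ has a dual $D$. Then $D$ is a retract of $D\otimes G/H_+\otimes D$, so $\tE\cF_H\otimes D=0$. Therefore
\[
\Map_{\cC}(\tE\cF_H\otimes X,G/H_+\otimes Y)\simeq\Map_{\cC}(\tE\cF_H\otimes D\otimes X,Y)\simeq*.
\]
So if all orbits are dualizable then all representation spheres are invertible, as in \cite{campion,cnossen}.
\end{remark}

\appendix

\section{The failure of shorter lists of conditions}\label{a:orbits}

Let $R(X)=\Q[X]$ be the reduced linearization of a based space \cite{mccord}. This is an excisive continuous functor with values in topological abelian groups. For $X$ of CW homotopy type, $\pi_qR(X)=\widetilde H_q(X;\Q)$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(1)}]
For a finite complex $A$, consider the subspace of $A/G$ formed by the orbits whose isotropy groups contain a conjugate of $H$. Let $A_{(H)}$ be its quotient by those for which the containment is proper. This construction is continuous on $G$--maps and preserves homotopy pushouts. So $\phi(A)=R(A_{(H)})$ is an excisive continuous functor on the category $G\mathscr W$ of finite complexes and $G$--maps.

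We extend $\phi$ to nonequivariant maps by a based bar construction over a small skeleton:
\[
Y(A)=\tE\cP_G\sma B\bigl(\WG(-,A),\,G\mathscr W,\,\phi\bigr).
\]
This is a $\WG$--space, and $Y(A)^J$ is contractible for $J<G$. Fixed points commute with wedges, smash products and geometric realization \cite[B.1]{schwede}. Hence $Y(A)^G=B(G\mathscr W(-,A),G\mathscr W,\phi)$. The natural map from this space to $\phi(A)$ is a homotopy equivalence by the usual extra degeneracy. It follows that $Y$ is excisive.

If $J$ is not conjugate to $H$, then $Y_{J,n}$ is weakly $G$--contractible, so it satisfies (b), (c) and (d). On the other hand $Y_{H,n}^G\simeq K(\Q,n)$, so $Y$ is connective. Since $\oH\neq G$, the space $\Map_0(E\cF_{\oH+},Y_{H,n})$ is weakly $G$--contractible. Thus (c) fails at $H$ and $Y$ is not $U$--linear.

The excisive functor $\Omega^{m+1}Y$ fails (c) at $(H,m+1)$. Its values on $\Sigma^nG/J_+$ are weakly $G$--contractible for all $J$ and all $n\leq m$.
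\end{proof}

\begin{remark}
Surjectivity cannot be replaced by injectivity in (e). Let $Q(A)=\colim_n\Omega^n\Sigma^nA$, so that $Q(A)^K=Q(A^K)$. Restriction to fixed points gives a map
\[
(\Omega^VQ(S^V\sma A))^K\to\Omega^{V^K}Q(S^{V^K}\sma A^K)
\]
whose composite with the structure map is an equivalence. So all structure maps are split injective on homotopy groups. But if $G\neq e$, then $Q(G_+)^G$ is a point while $Q(G_+)$ is not contractible. Hence $Q(G_+)$ is not coinduced from the trivial group, and $Q$ is not linear for a complete universe.
\end{remark}

\section{The trouble with homotopy groups}\label{a:groups}

For finite $G$, regard a coefficient system as a contravariant functor on finite $G$--sets which takes sums to products. It is \emph{coinduced from $H$} if it is the composite of restriction to $H$--sets with a coefficient system $M$ for $H$. Its Bredon cohomology on a $G$--complex $X$ is then $\widetilde H^*_H(X;M)$, because the cellular cochain complexes agree. Summands of such systems are the relatively injective objects of Dress \cite{dress}.

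\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(2)}]
Let $Z$ be $U$--linear. By Lemma~\ref{l:factor}, $\upi_qZ_{H,n}$ is a summand of
\[
S\longmapsto h^Z_{q-n}\bigl(G_+\sma_{\oH}(S^W\sma S_+),\,S^{V_H}\sma G/H_+\bigr),
\]
which is coinduced from $\oH$.

Conversely, let $H<K$ be separated and put $X=\Sigma^mB_K$. Since $X$ is $\oH$--contractible, the hypothesis gives $\widetilde H^q_G(X;\upi_qZ_{H,n})=0$ for all $q\geq0$. The fixed-point spaces of $Z_{H,n}$ are infinite loop spaces, so obstruction theory gives $[X,Z_{H,n}]^G=0$. This is condition (3) of Theorem~\ref{t:biv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(3)}]
Let $d=\dim G>0$, and let $\cF$ be the family of finite subgroups. Define
\[
Z_0(A)=\Map_0(G_+,R(A)),\qquad Y(A)=E\cF_+\sma\Map_0(EG_+,\Omega^dR(A)),
\]
with $G$ acting on mapping spaces by conjugation. The functor $Z_0$ is excisive, and its values are coinduced from the trivial group, hence from every subgroup. So $Z_0$ is $U$--linear.

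For finite $K$, the space $Y(A)^K$ is naturally equivalent to $(\Omega^dR(A))^{hK}$. For infinite $K$ it is a point. Hence $Y$ is excisive. The space $Y(\Sigma^dG_+)$ has a single $G$--fixed point, while its underlying $\pi_0$ is $H_0(G;\Q)\neq0$. So it is not equivalent to a space coinduced from the trivial group, and $Y$ is not $U$--linear.

We claim that $\upi_qY(A)$ is a summand of $\upi_qZ_0(A)$, as a functor on the homotopy category of orbits. For a $\Q[\pi_0G]$--module $M$, let $\underline M$ be the coefficient system with value $\Map_G(G/K,M)=M^K$ for finite $K$ and value $0$ for infinite $K$. Finite groups have no higher cohomology with coefficients in rational modules. Therefore
\[
\upi_qY(A)\cong\underline M,\qquad M=\widetilde H_{q+d}(A;\Q).
\]

On the other hand, $Z_0(A)^K$ is the space of all maps $G/K\to R(A)$, naturally in the orbit. The space $R(A)$ is weakly equivalent to a product of Eilenberg--Mac\,Lane spaces. So $\upi_qZ_0(A)$ has the summand $G/K\mapsto H^d(G/K;M)$, with untwisted coefficients. This group vanishes for infinite $K$, since then $\dim G/K<d$. For finite $K$ it is $H^d(G;M)^K$. Thus the summand is $\underline{M'}$, where $M'=H^d(G;M)$ has the action given by right translation. The module $M'$ is free over $\Q[\pi_0G]$ of rank $\dim M$. By Maschke's theorem it has $M$ as a summand, which proves the claim.

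Now put $Z_1=\prod_{i\geq0}Z_0$ and $Z_2=Y\times Z_1$. Then $Z_1$ is $U$--linear, and $Z_2$ is not, because it has $Y$ as a retract. The claim and the Eilenberg swindle give $\upi_qZ_2(A)\cong\upi_qZ_1(A)$.
\end{proof}

\section{Evaluation on $H$--complexes for $G=S^1$}\label{a:H}

The target of \eqref{e:B} involves the value of $Z$ on an $H$--complex, which is defined in \cite{blumberg} by prolongation. We show that such values are not determined by the homotopy types of the values on $G$--complexes. This is why our arguments avoid them.

Let $G=S^1$ and $H=\{\pm1\}$. Regard $P(A)=\widetilde H_1(A;\mathbb Z/3)$ as a finite set based at $0$. Let $D(A)$ be the quotient of $P(A)\sma P(A)$ by the diagonal, with $H$ exchanging the factors. Put
\[
Z(A)=G_+\sma_H(\tE H\sma D(A)).
\]
Since $G$ is connected and $P(f)$ depends only on the homotopy class of $f$, this is a $\WG$--space. The action of $H$ on $D(A)$ is free away from the basepoint. So every $Z(A)$ is $G$--contractible, and $Z$ is linear for every universe.

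A finite $H$--complex is isomorphic in $\mathscr W_H$ to the same space with trivial action. Hence any continuous extension of $Z$ to $\mathscr W_H$ is given by the same formula, with $H$ acting diagonally through $G$ and through the complex.

Take $X=H_+$. Here $L=\mathbb R$ is trivial, and $-1\in H$ acts on $P(S^L\sma X)=(\mathbb Z/3)^2$ by the transposition $\tau$. The pairs $(p,\tau p)$ with $p\neq\tau p$ are fixed by the diagonal action. So $Z(S^L\sma X)^H$ consists of the basepoint together with a nonempty disjoint union of circles. This is the $G$--fixed-point space of the target of \eqref{e:B}, whereas the source is $G$--contractible. Thus, with the point-set prolongation, requiring \eqref{e:B} to be an equivalence for all $X$ is sufficient for the linearity of an excisive functor, but not necessary.

\end{document}
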